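\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wB}{\ensuremath{\omega\mathrm{B}}}
\newcommand{\wS}{\ensuremath{\omega\mathrm{S}}}
\newcommand{\wBS}{\ensuremath{\omega\mathrm{BS}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\inc}{\mathbf{inc}}
\newcommand{\res}{\mathbf{reset}}

\title[Alternation and games for counter automata]{Alternation and games for \wB-, \wS- and \wBS-regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \wBS-regular languages have decidable emptiness, while the logic MSO+U, which closes them under Boolean operations and projections, is undecidable. We prove that one alternation already destroys decidability:
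\begin{quote}
Given a two-counter \wBS-automaton reading pairs of $\omega$-words, it is undecidable, and even $\Pi^1_1$-hard, whether there is a word $u$ such that $(u,v)$ is accepted for every $v$.
\end{quote}
The same construction shows that alternating \wBS-automata have undecidable emptiness and recognise non-Borel sets.

We also settle Church's synthesis problem for the three classes of Boja\'nczyk and Colcombet. It is decidable for \wB-regular and for \wS-regular specifications, and undecidable for \wBS-regular ones.

The negative results rest on a game in which limit conditions on two counters enforce exact inequalities between numbers. The positive result is a reduction to the B\"uchi--Landweber theorem.
\end{abstract}

\maketitle

\section{Introduction}

Boja\'nczyk and Colcombet~\cite{BC06} equipped nondeterministic automata on $\omega$-words with counters that are tested only in the limit. An \wB-automaton requires its counters to be bounded, an \wS-automaton requires them to tend to infinity, and an \wBS-automaton has counters of both kinds. For instance, the language
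\begin{equation}\label{eq:liminf}
\{a^{n_0}ba^{n_1}b\ldots:\ \liminf n_i<\infty\}
\end{equation}
is \wB-regular. The theory is built on the following result.

\begin{theorem}[Boja\'nczyk, Colcombet~\cite{BC06}]\label{th:bc}
Emptiness is decidable for \wBS-automata. Complementation effectively exchanges the \wB-regular and the \wS-regular languages.
\end{theorem}

Skrzypczak~\cite{Skr14} proved that two disjoint \wB-regular languages can be separated by an $\omega$-regular one, and that the same holds for \wS-regular languages. So inside either class, closure under complement is possible only for $\omega$-regular languages. The \wBS-regular languages are not closed under complement either~\cite{BC06}. The basic question about this theory is therefore how much negation or alternation can be added to it while keeping decidability. With no restriction one arrives at the logic MSO+U.

\begin{theorem}[Boja\'nczyk, Parys, Toru\'nczyk~\cite{BPT16}]\label{th:bpt}
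Satisfiability of MSO+U over $\omega$-words is undecidable.
\end{theorem}

The proof nests several alternations of set quantifiers, and its later strengthenings~\cite{BDG20,BKSZ20} are reductions from MSO+U. These results do not cover the natural formalisms that lie between Theorems~\ref{th:bc} and~\ref{th:bpt}. We treat three of them.

The first allows one universal quantifier. For $R\subseteq(A\times A')^\omega$ put
\[\forall R=\{u\in A^\omega:\ (u,v)\in R\text{ for all }v\in A'^{\,\omega}\}.\]
By Theorem~\ref{th:bc} and closure under projection, this operation preserves \wB-regularity and \wS-regularity. Thus any number of alternations is harmless as long as all counters are of the same kind. One counter of each kind changes this completely.

\begin{theorem}\label{th:forall}
Nonemptiness of $\forall R$ is $\Pi^1_1$-hard, for $R$ given by an \wBS-automaton with one B-counter and one S-counter.
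\end{theorem}

This strengthens Theorem~\ref{th:bpt}, which we do not use in the proof.

The second formalism is that of alternating \wBS-automata, studied by Hummel, Skrzypczak and Toru\'nczyk~\cite{HST10}. These automata are closed under Boolean operations and reach all finite levels of the Borel hierarchy. They do not capture MSO+U~\cite{HS12}, so they remained a candidate for a decidable Boolean-closed extension of the \wBS-regular languages. To our knowledge it was open whether their emptiness is decidable, and whether their languages are Borel.

\begin{theorem}\label{th:alt}
Nonemptiness is $\Pi^1_1$-hard for alternating \wBS-automata with two counters. Some such automaton recognises a $\mathbf{\Pi}^1_1$-complete, hence non-Borel, language.
\end{theorem}

The third is Church's synthesis problem. In the game $\mathcal G(L)$, Eve and Adam choose letters in turn, and Eve wins if the resulting word is in $L$. The winner is computable for $\omega$-regular $L$~\cite{BL69}, for boundedness conditions on deterministic counters~\cite{CF13}, and for $L$ definable in weak MSO+U~\cite{Boj14}. All these conditions are Boolean combinations of $\mathbf\Sigma^0_2$ sets, so they do not include~\eqref{eq:liminf}. We obtain the answer for nondeterministic automata.

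\begin{theorem}\label{th:games}
\leavevmode
\begin{enumerate}
\item The winner of $\mathcal G(L)$ is computable if $L$ is given by an \wB-automaton or by an \wS-automaton. A player who wins with an \wB-regular objective can win with finite memory.
\item It is $\Pi^1_1$-hard to decide whether Eve wins $\mathcal G(L)$, for $L$ given by an \wBS-automaton with one B-counter and one S-counter.
\end{enumerate}
\end{theorem}

One problem in this range is not settled here: universality, or more generally inclusion, for nondeterministic \wBS-automata.

The idea of the negative results is as follows. A counter automaton cannot check that $s<\ell$ for two numbers in its input. It can check that along a sequence of pairs $s$ is bounded and $\ell$ tends to infinity, and this fails if always $\ell\leq s$. Let Eve repeatedly write a finite object that asserts many inequalities, and let Adam pick one inequality each time. If each object contains a false inequality, he picks it and wins. Suppose instead that the object is correct and its inequalities are $n_0<n_1,\ \ldots,\ n_{m-1}<n_m$. Whenever Adam picks the $i$-th one, Eve increases $n_i,\ldots,n_m$. For the least $i$ picked infinitely often, $n_{i-1}$ stabilises and $n_i$ tends to infinity. In this way exact comparisons become available, and they suffice to align the rows of a grid.

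Several ingredients come from earlier work. Numbers of different magnitudes serve to tell coordinates apart in~\cite{BPT16}. Encoding computations with ordered values is familiar from data words~\cite{BDM11}, and waiting until one-sided errors stop is familiar from lossy machines~\cite{May03}. The proof of Theorem~\ref{th:games}(1) uses stabilisation~\cite{Leu91,Kir05}, online resolution of nondeterminism as in the theory of cost functions~\cite{Col09,CL10}, and pumping of finite-memory strategies as in~\cite{Boj15}. There, a uniform bound is sought for finite words. Here the words are infinite and the bound may depend on the play.

Sections~\ref{s:basic} and~\ref{s:automata} collect the tools and the automata models. Section~\ref{s:tests} proves Theorem~\ref{th:tests}, the general form of the above argument. Section~\ref{s:reduction} encodes computations by inequalities. Theorems~\ref{th:forall} and~\ref{th:alt} follow in Section~\ref{s:languages}, and Theorem~\ref{th:games}(2) in Section~\ref{s:bs-games}. Section~\ref{s:b-games}, which is independent of Sections~\ref{s:tests}--\ref{s:bs-games}, proves Theorem~\ref{th:games}(1).

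\section{Basic notions}\label{s:basic}

\subsection{Monoids}

This subsection is needed only in Section~\ref{s:b-games}. Let $M$ be a finite monoid. Elements $x,y$ are in the same \emph{$\mathcal J$-class} if $MxM=MyM$. The $\mathcal J$-classes can be listed as $J_1,\ldots,J_d$ so that every set $J_i\cup\ldots\cup J_d$ is an ideal. If $x_1,\ldots,x_k$ and their product lie in one $\mathcal J$-class, then so does the product of every nonempty infix.

\begin{fact}[see~\cite{Pin86}]\label{ft:green}
Let $e,f$ be idempotents in the same $\mathcal J$-class. Then $e=xy$ and $f=yx$ for some $x,y\in M$. If moreover $ef=fe=f$, then $e=f$.
\end{fact}

By Ramsey's theorem, an infinite sequence over $M$ can be cut into finite parts such that all parts but the first have the same idempotent product. For finite sequences we use factorisation forests.

\begin{theorem}[Simon~\cite{Sim90}]\label{th:simon}
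Every nonempty finite sequence over $M$ is the sequence of leaves of an $M$-labelled tree of height at most $9|M|$ with the following properties. An inner node is labelled by the product of its children. It has either two children, or at least three children all labelled by the same idempotent.
\end{theorem}

\subsection{Trees}

A \emph{tree} is a nonempty prefix-closed set $T\subseteq\N^*$. It is \emph{well-founded} if it has no infinite branch.

\begin{theorem}[see {\cite[Theorem~27.1]{Kec95}} and {\cite[Chapter~16]{Rog67}}]\label{th:wf}
The set of well-founded trees is $\mathbf\Pi^1_1$-complete under continuous reductions. Well-foundedness of a given primitive recursive tree is $\Pi^1_1$-complete under computable reductions.
\end{theorem}

A \emph{gauge} is a function $h\colon\N\to\N$ with $h(s)\geq s$ for all $s$. A \emph{code} is a finite sequence $t_1<\ldots<t_k$ of positive integers, and we always put $t_0=0$. A code is \emph{$h$-wide} if $t_j>h(t_{j-1})$ for $j=1,\ldots,k$. Let $C_T$ be the set of codes $(t_1,\ldots,t_k)$ such that $T$ has no node $(b_1,\ldots,b_k)$ with $b_j\leq t_j$ for all $j$. Membership of a code in $C_T$ depends on finitely many nodes, and the empty code is not in $C_T$.

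\begin{lemma}\label{lm:codes}
A tree $T$ is well-founded if and only if $C_T$ contains an $h$-wide code for every gauge $h$.
\end{lemma}

\begin{proof}
Let $T$ be well-founded and put $t_j=h(t_{j-1})+1$ for all $j\geq1$. The nodes of $T$ bounded pointwise by $t_1,t_2,\ldots$ form a finitely branching tree, which is finite by K\H{o}nig's lemma. So $(t_1,\ldots,t_k)\in C_T$ for large $k$.

Now let $b_1,b_2,\ldots$ be an infinite branch and put $h(s)=\max(s,b_1,\ldots,b_{s+1})$. Every code has $t_{j-1}\geq j-1$. So an $h$-wide code has $t_j>b_j$ for all $j$, and it is not in $C_T$.
\end{proof}

\subsection{Pictures}

A \emph{tiling system} consists of a finite set $\Theta$ of tiles, some of which are \emph{marked}, regular languages $K_{\rm first},K_{\rm mid},K_{\rm last}\subseteq\Theta^+$, and a relation $V\subseteq\Theta^2$. A \emph{picture} is a sequence of at least two rows of the same length. The first row is in $K_{\rm first}$, the last is in $K_{\rm last}$, and the others are in $K_{\rm mid}$. For consecutive rows and every $i$, the pair of their $i$-th tiles is in $V$. The \emph{code of a picture} lists the positions of the marked tiles in its first row.

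\begin{fact}\label{ft:pictures}
From an algorithm deciding a set $C$ of codes one can compute a tiling system whose pictures have exactly the codes in $C$.
\end{fact}

\begin{proof}
Take a Turing machine with a single one-way infinite tape that makes at least two steps, and accepts a binary word if and only if the positions of its ones form a code in $C$. A row describes one step of the machine on a tape padded with blanks. Each tile holds the contents of a tape cell, including the head and the state, before and after the step. It is a regular property of a row that it describes a legal step, an initial step, or an accepting step. The relation $V$ says that the contents after a step are the contents before the next one. A tile is marked if its cell holds the symbol $1$ before the step.
\end{proof}

\subsection{Notation}

We write $u,v$ for $\omega$-words, $L,R$ for languages of $\omega$-words, and $h$ for gauges. In a pair of numbers $(s,\ell)$, the number $s$ is meant to be small and $\ell$ large.

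\section{Automata}\label{s:automata}

\begin{definition}
A \emph{counter automaton} has an alphabet $A$, finite sets $Q$ of states and $\Gamma$ of counters, initial states $I\subseteq Q$, and transitions $\delta\subseteq Q\times A\times\{\nil,\inc,\res\}^\Gamma\times Q$.
\end{definition}

Counters start at $0$. The three operations keep, increment and reset a counter. In an infinite run, a counter is \emph{bounded} if it is reset infinitely often and the values it holds just before the resets are bounded. It is \emph{divergent} if it is reset infinitely often and these values tend to infinity.

\subsection{Nondeterministic automata}

In an \emph{\wBS-automaton} every counter is either a B-counter or an S-counter. A run from an initial state is accepting if all B-counters are bounded and all S-counters are divergent. An \emph{\wB-automaton} has only B-counters and an \emph{\wS-automaton} has only S-counters.

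Automata with one B-counter $c_1$ and one S-counter $c_2$ are closed under union, by disjoint sum. They recognise all $\omega$-regular languages: let a B\"uchi automaton keep incrementing $c_2$, and allow it to reset both counters in accepting states.

\subsection{Alternating automata}

An \emph{alternating \wBS-automaton}~\cite{HST10} is a counter automaton with one initial state, whose states are divided between Eve and Adam. Its acceptance condition is a Boolean combination of statements ``$c$ is bounded'' and ``$c$ is divergent''. On a given word the players build a run, with the owner of the current state choosing the next transition. A player who cannot move loses. The word is accepted if Eve has a winning strategy. We only need two counters and the condition
\begin{equation}\label{eq:alt}
c_2\text{ is divergent and }c_1\text{ is not divergent.}
\end{equation}

\subsection{Games}

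For $L\subseteq A^\omega$, the game $\mathcal G(L)$ is as in the introduction, with Eve moving first.

\begin{theorem}[B\"uchi, Landweber~\cite{BL69}]\label{th:bl}
In a game on a finite graph with an $\omega$-regular set of winning plays, one of the players has a finite-memory winning strategy. The winner is computable.
\end{theorem}

\section{Sequences of tests}\label{s:tests}

\begin{definition}
A \emph{challenge} is a finite, possibly empty, set of pairs $(s,\ell)\in\N^2$, called its \emph{answers}. A \emph{test} is a nonempty finite set of challenges. An answer is \emph{$h$-wide} if $\ell>h(s)$. A test is \emph{$h$-wide} if each of its challenges has an $h$-wide answer.
\end{definition}

A sequence of tests $D_0,D_1,\ldots$ defines the \emph{test game}. In turn $r=0,1,\ldots$ Eve picks a test with a larger index than in the previous turn. Adam picks one of its challenges, and Eve picks an answer $(s_r,\ell_r)$ to it. She wins if she can always answer, $\ell_r$ tends to infinity, and $s_r$ does not.

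In the next theorem, the first condition is the one that suits the reduction. The second is checked by an alternating automaton and the third by a language $\forall R$.

\begin{theorem}\label{th:tests}
For a sequence of tests $D_0,D_1,\ldots$ the following conditions are equivalent:
\begin{enumerate}
\item for every gauge $h$, the test $D_i$ is $h$-wide for infinitely many $i$;
\item Eve has a winning strategy in the test game;
\item whenever one challenge is selected from every test, one can choose answers to infinitely many of the selected challenges so that $s$ is bounded and $\ell$ tends to infinity.
\end{enumerate}
\end{theorem}

\subsection{Implication $(1)\Rightarrow(2)$}

Let $g=(g(0),\ldots,g(k-1))$ be a finite sequence. Call an answer \emph{$g$-wide} if $s<k$ and $\ell>g(s)$, and extend this to tests as before. Call $g$ \emph{rich} if $D_i$ is $g$-wide for infinitely many $i$. We write $h{\restriction}k$ for $(h(0),\ldots,h(k-1))$.

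\begin{lemma}\label{lm:rich}
Under condition (1), every gauge has a rich prefix.
\end{lemma}

\begin{proof}
Suppose that $h$ has none. For every $i$ such that $D_i$ is $h$-wide, let $k_i\geq 0$ be least such that $D_i$ is $h{\restriction}(k_i+1)$-wide. It exists because $D_i$ is finite. The test $D_i$ is not $h{\restriction}k_i$-wide, so it has a challenge $d_i$ all of whose $h$-wide answers satisfy $s\geq k_i$.

No prefix of $h$ is rich, so for each $s$ only finitely many $i$ have $k_i\leq s$. Hence we can define a gauge by
\[h'(s)=\max\bigl(\{h(s)\}\cup\{\ell:\ (s,\ell)\in d_i\text{ and }k_i\leq s\}\bigr).\]
By (1), some $D_i$ is $h'$-wide. It is then $h$-wide, so $d_i$ is defined and has an $h'$-wide answer $(s,\ell)$. This answer is $h$-wide, so $s\geq k_i$. By definition $\ell\leq h'(s)$, a contradiction.
\end{proof}

Eve's strategy uses the gauges
\[h_r(s)=s+\bigl|\{r'<r:\ s_{r'}=s\}\bigr|.\]
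In turn $r$ she takes the shortest rich prefix $g_r$ of $h_r$. She picks a $g_r$-wide test with a large enough index, and gives a $g_r$-wide answer to Adam's challenge.

We have $\ell_r>h_r(s_r)$. The number $h_r(s_r)$ is the sum of $s_r$ and the number of earlier occurrences of $s_r$, and this pair of summands is different in different turns. So $\ell_r$ tends to infinity.

Suppose that $s_r$ also tends to infinity. Then the gauges $h_r$ converge pointwise to a gauge $h$. Let $g$ be the shortest rich prefix of $h$. For large $r$ it is a prefix of $h_r$, so $g_r=g$ and $s_r$ is less than the length of $g$. This is a contradiction, and thus the strategy is winning.

\subsection{Implication $(2)\Rightarrow(3)$}

Let Adam play the selected challenges against a winning strategy of Eve. In the resulting play $\ell_r$ tends to infinity and some value of $s_r$ occurs infinitely often. The turns with this value give the required answers.

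\subsection{Implication $(3)\Rightarrow(1)$}

Suppose that only finitely many tests are $h$-wide. From each of the others select a challenge without an $h$-wide answer. Then almost all selected challenges have only answers with $\ell\leq h(s)$. So if $s$ is bounded, $\ell$ is bounded too. This completes the proof of Theorem~\ref{th:tests}.

\section{Reduction}\label{s:reduction}

Fix a primitive recursive tree $T$. By Fact~\ref{ft:pictures} we can compute a tiling system whose pictures have exactly the codes in $C_T$. We describe pictures by words over
\[A=\Theta\cup\{a,\ b,\ /,\ \$,\ \langle,\ \rangle\}.\]

\subsection{Sheets and their challenges}

A \emph{line} of \emph{width} $m\geq1$ is a word
\[a^{n_0}\,b\;a^{n_1}\tau_1\;a^{n_2}\tau_2\ \ldots\ a^{n_m}\tau_m\;/\qquad(\tau_i\in\Theta).\]
Its $i$-th \emph{cell} has tile $\tau_i$, \emph{lower end} $n_{i-1}$ and \emph{upper end} $n_i$. The line is \emph{increasing} if $n_0<\ldots<n_m$.

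A \emph{sheet} is a sequence of at least two lines followed by $\$$. The tiles of its first line form a word in $K_{\rm first}$, those of its last line a word in $K_{\rm last}$, and those of every other line a word in $K_{\rm mid}$. The widths may differ and $V$ is not checked, so sheets form a regular language.

Consider two consecutive lines in a concatenation of sheets. The $i$-th cell of the earlier line and the $j$-th cell of the later line \emph{match} if
\begin{itemize}
\item $i\equiv j\pmod 2$, and
\item their tiles form a pair in $V$, or the two lines are in different sheets.
\end{itemize}
The \emph{value} of a match is the pair $(s,\ell)$, where $s$ is the sum of the two lower ends and $\ell$ is the minimum of the two upper ends. We define three kinds of challenges.
\begin{itemize}
\item The \emph{forward challenge} of a cell is the set of values of its matches in the next line. It is defined if there is a next line.
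\item The \emph{backward challenge} of a cell is the set of values of its matches in the previous line. It is defined if there is a previous line.
\item Let $t_1<\ldots<t_k$ be the indices of the cells with marked tiles in the first line of a sheet. The \emph{code challenges} of the sheet are $\{(t_{j-1},t_j)\}$ for $j=1,\ldots,k$.
\end{itemize}

View a cell as the interval $[n_{i-1},n_i)$. If a match has value $(s,\ell)$ with $s<\ell$, then the two intervals intersect. In particular, a line is increasing if each of its cells takes part in such a match.

\begin{lemma}\label{lm:align}
Let $\lambda$ and $\mu$ be consecutive lines, in either order. Assume that $\mu$ is increasing and that every cell of $\lambda$ matches a cell of $\mu$ with a value satisfying $s<\ell$. Then the width of $\lambda$ is at most the width of $\mu$. If the widths are equal, then for every $i$ the $i$-th cells of $\lambda$ and $\mu$ match.
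\end{lemma}

\begin{proof}
Let the $i$-th cell of $\lambda$ have such a match with the $f(i)$-th cell of $\mu$, and choose a number $p_i$ in both intervals. The line $\lambda$ is increasing, so $p_1<p_2<\ldots$ As $\mu$ is increasing, $f$ is nondecreasing. The parity requirement gives $f(i)\neq f(i+1)$. Hence $f$ is strictly increasing, and both claims follow.
\end{proof}

\subsection{Rounds}

A \emph{round} is a word $\langle\sigma_1\ldots\sigma_p\rangle$, where $p\geq1$ and the $\sigma_i$ are sheets. Its test consists of all its forward challenges, all its code challenges, and a \emph{size challenge} $\{(m,p)\}$ for each line, where $m$ is the width of that line. A round is $h$-wide if its test is.

\begin{proposition}\label{pr:reduction}
\leavevmode
\begin{enumerate}
\item Let $T$ be well-founded and let $h$ be a gauge. Then there is an $h$-wide round. There is also a sheet $\sigma$ such that all backward and code challenges in $\sigma^\omega$ have $h$-wide answers.
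\item Let $T$ have an infinite branch. Then there is a gauge $h$ such that no round is $h$-wide, and every infinite concatenation of sheets has a backward or code challenge without an $h$-wide answer.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lm:codes} there is a picture with an $h$-wide code. Let $m$ be its width. Turn it into a sheet $\sigma$ by using the numbers
\[n_0=0,\qquad n_i=h(2n_{i-1})+1\]
in every line. In any power of $\sigma$, the $i$-th cells of consecutive lines match with the $h$-wide value $(2n_{i-1},n_i)$. The code challenges have $h$-wide answers by the choice of the picture. For $p=h(m)+1$ the size challenges of $\langle\sigma^p\rangle$ have $h$-wide answers too.

(2) By Lemma~\ref{lm:codes} there is a gauge $h$ such that no picture has an $h$-wide code. Recall that $h$-wide answers satisfy $s<\ell$.

Suppose that a round with $p$ sheets is $h$-wide. By the forward challenges, all its lines except possibly the last are increasing. By the size challenges, all widths lie in $\{1,\ldots,p-1\}$. By Lemma~\ref{lm:align} the widths do not decrease along the first $p-1$ sheets, so they change at most $p-2$ times there. Thus one of these sheets has constant width. By Lemma~\ref{lm:align} again, its tiles form a picture. The code challenges show that this picture has an $h$-wide code, a contradiction.

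Now suppose that in an infinite concatenation of sheets all backward and code challenges have $h$-wide answers. From the second line on, the lines are increasing, and by Lemma~\ref{lm:align} their widths do not increase. So the width is eventually constant. A sufficiently late sheet again gives a picture with an $h$-wide code.
\end{proof}

\section{Undecidability for $\omega$-languages}\label{s:languages}

Let $L_T$ be the set of infinite concatenations of rounds whose sequence of tests satisfies the equivalent conditions of Theorem~\ref{th:tests}.

\begin{lemma}\label{lm:nonempty}
The language $L_T$ is nonempty if and only if $T$ is well-founded.
\end{lemma}

\begin{proof}
If $T$ is well-founded, a word in which every round occurs infinitely often satisfies condition (1), by Proposition~\ref{pr:reduction}(1). Otherwise no word does, by Proposition~\ref{pr:reduction}(2).
\end{proof}

By Theorem~\ref{th:wf}, the hardness claims of Theorems~\ref{th:forall} and~\ref{th:alt} follow once we compute from $T$ suitable automata for $L_T$. Both automata have counters $c_1,c_2$. They can \emph{skip} a round, leaving the counters at $0$. They can also \emph{measure} an answer to one of its challenges, as follows.
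\begin{itemize}
\item For a forward challenge, $c_1$ is incremented on the two blocks of letters $a$ that give the lower ends. The counter $c_2$ is incremented on the two blocks that give the upper ends, and it is reset at the end of the earlier line.
\item For a code challenge $\{(t_{j-1},t_j)\}$, the counter $c_1$ is incremented on the first $t_{j-1}$ tiles of the line and $c_2$ on the first $t_j$ tiles.
\item For a size challenge, $c_1$ is incremented on the tiles of the line and $c_2$ on all letters $\$$ of the round.
\end{itemize}
In each case both counters are reset at the closing letter $\rangle$. So measuring $(s,\ell)$ resets $c_1$ once, with value $s$. It resets $c_2$ once or twice, with least value $\ell$. Once the relevant blocks and tiles are indicated, finitely many states suffice to verify that they describe a challenge and an answer to it.

\begin{proof}[Proof of Theorem~\ref{th:forall}]
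Let $A'=\{0,1,2,3\}$. A labelling of a round by $A'$ is \emph{proper} if exactly one label is nonzero, and this label points to a challenge in one of three ways:
\begin{itemize}
\item $1$ on a tile outside the last line, for the forward challenge of its cell;
\item $2$ on the $j$-th marked tile of the first line of a sheet, for the $j$-th code challenge;
\item $3$ on a letter $/$, for the size challenge of that line.
\end{itemize}
Let $R$ consist of the pairs $(u,v)$ such that $u$ is an infinite concatenation of rounds and at least one of the following holds:
\begin{enumerate}
\item[(a)] some round is not properly labelled by $v$;
\item[(b)] in infinitely many properly labelled rounds one can answer the indicated challenges so that $s$ is bounded and $\ell$ tends to infinity.
\end{enumerate}
By condition (3) of Theorem~\ref{th:tests} we have $\forall R=L_T$.

The pairs of kind (a) form an $\omega$-regular language. For kind (b), an automaton checks the syntax of $u$ and guesses for each round whether to skip it. If not, it guesses a challenge and an answer, measures the answer, and verifies that the labelling is proper and points to this challenge. We make $c_1$ a B-counter and $c_2$ an S-counter. As $c_1$ must be reset infinitely often, an accepted word has infinitely many rounds. The disjoint sum of the two automata recognises $R$.
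\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alt}]
The automaton has acceptance condition~\eqref{eq:alt}. It checks the syntax of the input, and Eve loses if an error is found. At each letter $\langle$ she decides whether to skip the round. If she does not, Adam chooses the kind of challenge. He then chooses the cell or the line, at the moment when counting has to start. For a code challenge he also chooses where $c_1$ stops, which determines where $c_2$ stops. For a forward challenge, control passes to Eve in the next line, and she chooses a cell there in the same way.

At the letter $\rangle$, Adam loses if he has not specified a challenge. Otherwise Eve loses if no answer to it has been measured. If neither happens, the play goes on.

If the input is not an infinite concatenation of rounds, Adam wins by specifying a challenge in each complete round that Eve enters: either a syntax error is found or there are finitely many resets. On all other inputs the players are playing the test game, since Adam's challenge is complete before Eve begins her answer. Condition~\eqref{eq:alt} says that she enters infinitely many rounds, that $\ell_r$ tends to infinity, and that $s_r$ does not. By condition (2) of Theorem~\ref{th:tests}, the automaton recognises $L_T$.

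For the second claim we use simpler rounds $\langle a^{t_0}ba^{t_1}b\ldots ba^{t_k}\rangle$, with $k\geq1$ and arbitrary $t_j\in\N$. The challenges are $\{(t_{j-1},t_j)\}$ for $j=1,\ldots,k$. Let $L$ be the set of infinite concatenations of such rounds that satisfy the conditions of Theorem~\ref{th:tests}. It is recognised as above: Adam chooses two consecutive blocks, $c_1$ counts the first and $c_2$ the second. Condition (1) has one universal quantifier over functions in front of a Borel property, so $L$ is in $\mathbf\Pi^1_1$.

Fix a list of the nonempty codes in which each occurs infinitely often. Given an arbitrary tree $T$, replace each code $(t_1,\ldots,t_k)$ in the list by $\langle ba^{t_1}b\ldots ba^{t_k}\rangle$ if it is in $C_T$, and by $\langle b\rangle$ otherwise. The resulting word depends continuously on $T$. The round $\langle b\rangle$ is never $h$-wide, so by Lemma~\ref{lm:codes} the word is in $L$ if and only if $T$ is well-founded. By Theorem~\ref{th:wf}, $L$ is $\mathbf\Pi^1_1$-complete.
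\end{proof}

\section{Games with \wBS-regular conditions}\label{s:bs-games}

We prove Theorem~\ref{th:games}(2), keeping the tree $T$ and the sheets of Section~\ref{s:reduction}. In a game Eve could adapt the next line to Adam's challenge. For this reason we now use backward challenges.

Eve makes a sequence of \emph{attempts} to write an infinite concatenation of sheets. Adam replies to each of her letters.
\begin{itemize}
\item The reply $1$ to a tile outside the first line of the attempt selects the backward challenge of its cell.
\item The reply $2$ to the $j$-th marked tile of the first line of a sheet selects the $j$-th code challenge.
\item All other replies are ignored.
\end{itemize}
In both cases the selected challenge is determined by the letters written so far. A selection ends the attempt, and Eve starts a new one. She wins if each attempt is a prefix of an infinite concatenation of sheets, and one of the following holds:
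\begin{enumerate}
\item[(a)] there is a last attempt, and it is an infinite concatenation of sheets;
\item[(b)] infinitely many of the selected challenges can be answered so that $s$ is bounded and $\ell$ tends to infinity.
\end{enumerate}

The plays won by (a) form an $\omega$-regular language. For (b), an automaton checks the syntax and either skips an attempt or guesses in advance the selected challenge and an answer. It measures the answer as in Section~\ref{s:languages}, verifies its guess, and resets both counters at the selection. So the winning condition is recognised by an \wBS-automaton with one counter of each kind, computable from $T$. By Theorem~\ref{th:wf}, it remains to prove the following.

\begin{lemma}
Eve wins this game if and only if $T$ is well-founded.
\end{lemma}

\begin{proof}
Let $T$ be well-founded. For a sheet $\sigma$, the word $\sigma^\omega$ has finitely many distinct backward and code challenges, and they form a test. List these tests so that each sheet is used infinitely often. By Proposition~\ref{pr:reduction}(1) and Theorem~\ref{th:tests}, Eve has a winning strategy in the test game for this list.

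When this strategy picks the test of $\sigma$, she starts writing $\sigma^\omega$. If Adam never selects a challenge, she wins by (a). If he does, she treats it as his move in the test game, notes her strategy's answer, and goes on to the next turn. If there are infinitely many turns, then $\ell_r$ tends to infinity and some value of $s_r$ occurs infinitely often, so she wins by (b).

Let $T$ have an infinite branch, and take $h$ from Proposition~\ref{pr:reduction}(2). In each attempt Adam selects the first available challenge that has no $h$-wide answer. By the proposition, (a) cannot hold. All answers to the selected challenges satisfy $\ell\leq h(s)$, so (b) cannot hold either.
\end{proof}

\section{Games with \wB- and \wS-regular conditions}\label{s:b-games}

We prove Theorem~\ref{th:games}(1). The argument does not depend on who moves first. By Theorem~\ref{th:bc} we may therefore exchange the players if necessary and assume that Eve's objective $L$ is recognised by an \wB-automaton $(A,Q,I,\Gamma,\delta)$. We construct an $\omega$-regular game with the same winner as $\mathcal G(L)$.

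\subsection{Stabilisation}

Order the operations by $\nil<\inc<\res$. The \emph{type} of a finite path from $p$ to $q$ is $(p,\alpha,q)$, where $\alpha$ assigns to each counter the largest operation applied to it. The \emph{cost} of the path is the largest number of increments of a counter in an infix that does not reset this counter. Sets of types form a finite monoid $M$ with
\[xy=\{(p,\max(\alpha,\beta),q):\ (p,\alpha,r)\in x\text{ and }(r,\beta,q)\in y\}.\]
The product is monotone with respect to inclusion. For a letter $a$, let $[a]\in M$ be the set of types of its transitions.

We say that $x\in M$ \emph{holds on a word $w$ with cost $n$} if every type in $x$ is the type of a path over $w$ of cost at most $n$. Then $[a]$ holds on $a$ with cost $1$. Costs add up under products, and do not grow when passing to a subset.

For an idempotent $e$, let $\bar e$ be the set of types $(r,\beta,r)\in e$ in which $\beta$ does not take the value $\inc$. Put $e^\sharp=e\,\bar e\,e$. Then $e^\sharp\subseteq e$, and we call $e$ \emph{stable} if $e^\sharp=e$. A $\mathcal J$-class is \emph{stable} if all its idempotents are stable.

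\begin{lemma}\label{lm:unstable}
If a $\mathcal J$-class $J$ is not stable, then $e^\sharp\notin J$ for every idempotent $e\in J$.
\end{lemma}

\begin{proof}
Suppose that $e^\sharp\in J$. From $\bar e\subseteq\bar e\bar e$ and $\bar e\subseteq e$ we get $e^\sharp e^\sharp=e^\sharp$. Clearly $ee^\sharp=e^\sharp e=e^\sharp$. So $e^\sharp=e$ by Fact~\ref{ft:green}.

Let $f\in J$ be any idempotent, and write $e=xy$ and $f=yx$. A type $(r,\beta,r)\in\bar e$ is composed of a type in $x$ from $r$ to some $r'$ and a type in $y$ from $r'$ to $r$. Composing them in the other order gives $(r',\beta,r')\in\bar f$. Hence $\bar e\subseteq x\bar fy$. Since $yex=f$, we obtain
\[f=yex=ye\,\bar e\,ex\subseteq yex\,\bar f\,yex=f^\sharp.\]
Thus $J$ is stable.
\end{proof}

\begin{lemma}\label{lm:stable}
Let $x_1,\ldots,x_k$ and their product lie in a stable $\mathcal J$-class. If each $x_i$ holds on $w_i$ with cost $n$, then $x_1\cdots x_k$ holds on $w_1\cdots w_k$ with cost $2^{9|M|}n$.
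\end{lemma}

\begin{proof}
Take a tree from Theorem~\ref{th:simon}. It suffices to show that the cost at most doubles at each inner node. This is clear for two children.

Consider a node with at least three children, all labelled by an idempotent $e$. It lies in the given class, so $e=e\bar ee$. A type in $e$ is therefore composed of $(p,\alpha,r)\in e$, $(r,\beta,r)\in\bar e$ and $(r,\gamma,q)\in e$. Realise the first of these on the first child, the second on every middle child, and the third on the last child. The resulting path has the required type. A counter with $\beta(c)=\nil$ is incremented only in the first and last child. A counter with $\beta(c)=\res$ is reset in every middle child. In both cases, an infix without a reset of $c$ collects increments from at most two children.
\end{proof}

\subsection{The extended game}

List the $\mathcal J$-classes as $J_1,\ldots,J_d$, as in Section~\ref{s:basic}. In the \emph{extended game} the players choose letters as in $\mathcal G(L)$, and Eve also manages $d$ initially empty \emph{buffers}. A buffer holds a sequence of elements of $M$, each attached to a factor of the word played so far.

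When a letter $a$ is played, $[a]$ is appended to buffer~$1$ and attached to this letter. Immediately after an element is appended to buffer $i<d$, Eve may \emph{flush} this buffer. To do so she chooses
\[y\in J_{i+1}\cup\ldots\cup J_d\quad\text{with}\quad y\subseteq\text{the product of buffer }i.\]
Buffer $i$ is emptied, and $y$ is appended to buffer $i+1$, attached to the concatenation of the removed factors. She must flush if the product of buffer $i$ is not in $J_i$. In that case the product itself is a legal choice of $y$, because all elements arriving at buffer $i$ lie in the ideal $J_i\cup\ldots\cup J_d$.

Thus between two letters, the elements and the product of a nonempty buffer $i$ lie in $J_i$. The legal moves depend only on the products of the buffers and on which buffers are empty, so this is a game on a finite graph.

In an infinite play, let the \emph{final} buffer be the least $i$ that is flushed finitely often. After its last flush it accumulates an infinite sequence $x_1,x_2,\ldots$ attached to factors $w_1,w_2,\ldots$, and the word played is $w_0w_1w_2\ldots$ for some $w_0$. Eve wins if
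\begin{enumerate}
\item[(W1)] $J_i$ is stable, and
\item[(W2)] there are a state $q$ and indices $0<k_0<k_1<\ldots$ such that some path over $w_0\ldots w_{k_0}$ leads from $I$ to $q$, and every product $x_{k_j+1}\cdots x_{k_{j+1}}$ contains $(q,(\res,\ldots,\res),q)$.
\end{enumerate}
The factor $w_k$ ends at the moment when $x_k$ arrives. So (W1) and (W2) can be expressed in MSO over plays, and Theorem~\ref{th:bl} applies. The next two lemmas complete the proof of Theorem~\ref{th:games}(1).

\begin{lemma}
If Eve wins the extended game, then she wins $\mathcal G(L)$ with finite memory.
\end{lemma}

\begin{proof}
Fix a finite-memory winning strategy, and let $N$ be the number of pairs of a position and a memory state. Eve can follow it in $\mathcal G(L)$ by keeping the position in her memory. We show that every resulting word is in $L$.

If $J_i$ is not stable, buffer $i$ never holds more than $N$ elements between two letters. Otherwise the same pair would occur after two arrivals at this buffer, with no flush of it in between. Adam could repeat the moves between these arrivals forever. Then buffer $i$ would be final, contradicting (W1).

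Next, there are numbers $n_i$ such that each element arriving at buffer $i$ holds on its factor with cost $n_i$. Take $n_1=1$. Just before a flush, buffer $i$ holds its old contents and one new element. The old contents have length at most $N$ if $J_i$ is not stable, and otherwise they are empty or Lemma~\ref{lm:stable} applies to them. So we can take $n_{i+1}=(N+2^{9|M|}+1)\,n_i$.

Let $i$ be the final buffer. By (W1) and Lemma~\ref{lm:stable}, all products in (W2) hold on their factors with cost $2^{9|M|}n_i$. This gives a path from $I$ to $q$ followed by loops at $q$ of bounded cost, each of which resets every counter. Together they form an accepting run.
\end{proof}

\begin{lemma}
If Adam wins the extended game, then he wins $\mathcal G(L)$.
\end{lemma}

\begin{proof}
Adam follows his winning strategy and manages the buffers on Eve's behalf. At a compulsory flush he takes $y$ to be the product. He makes a voluntary flush of buffer $i$ exactly in the following situation. The class $J_i$ is not stable, the buffer has been flushed $k$ times so far, and its contents can be cut into parts with products
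\[x,\ \underbrace{e,\ \ldots,\ e}_{k+1},\ z,\]
where $e$ is idempotent and only the first and last part may be empty. He then takes $y=xe^\sharp z$. This is legal, because $e^\sharp\subseteq e$ and, by Lemma~\ref{lm:unstable}, $e^\sharp\in J_{i+1}\cup\ldots\cup J_d$.

By Ramsey's theorem, a buffer whose class is not stable cannot accumulate an infinite sequence. So (W1) holds, and since Adam wins, (W2) fails. Suppose that the word played nevertheless has an accepting run $\rho$. The counter values in $\rho$ are bounded, so $\rho$ visits only finitely many configurations, that is, pairs of a state and a vector of counter values.

Call an element \emph{good} if it contains the type of $\rho$ on its factor. We claim that at each buffer almost all arriving elements are good. This is clear for buffer~$1$. Assume it for buffer $i$, and consider a flush so late that all removed elements are good and $k$ exceeds the number of configurations. Products of consecutive good elements are good, which settles compulsory flushes.

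In a voluntary flush there are $k$ boundaries between consecutive parts with product $e$, and $\rho$ has the same configuration at two of them. Between these two boundaries, every counter that is incremented is also reset. So the type of $\rho$ between them is in $\bar e$. The type of $\rho$ on the whole factor is then in $x\,e\,\bar e\,e\,z=y$. This proves the claim.

In the final buffer, choose $0<k_0<k_1<\ldots$ such that all elements after $x_{k_0}$ are good, $\rho$ is in the same state $q$ after each $w_{k_j}$, and $\rho$ resets every counter between any two of these moments. These indices witness (W2), a contradiction.
\end{proof}

\begin{thebibliography}{BDM$^+$11}

\bibitem[BC06]{BC06}
M.~Boja\'nczyk and T.~Colcombet.
Bounds in $\omega$-regularity.
In \emph{LICS}, pages 285--296, 2006.

\bibitem[BDG$^+$20]{BDG20}
M.~Boja\'nczyk, L.~Daviaud, B.~Guillon, V.~Penelle, and A.~V. Sreejith.
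Undecidability of a weak version of MSO+U.
\emph{Logical Methods in Computer Science}, 16(1), 2020.

\bibitem[BDM$^+$11]{BDM11}
M.~Boja\'nczyk, C.~David, A.~Muscholl, T.~Schwentick, and L.~Segoufin.
Two-variable logic on data words.
\emph{ACM Transactions on Computational Logic}, 12(4), 2011.

\bibitem[BKSZ20]{BKSZ20}
M.~Boja\'nczyk, E.~Kelmendi, R.~Stefa\'nski, and G.~Zetzsche.
Extensions of $\omega$-regular languages.
In \emph{LICS}, 2020.

\bibitem[BL69]{BL69}
J.~R. B\"uchi and L.~H. Landweber.
Solving sequential conditions by finite-state strategies.
\emph{Transactions of the AMS}, 138:295--311, 1969.

\bibitem[Boj14]{Boj14}
M.~Boja\'nczyk.
Weak MSO+U with path quantifiers over infinite trees.
In \emph{ICALP (2)}, 2014.

\bibitem[Boj15]{Boj15}
M.~Boja\'nczyk.
Star height via games.
In \emph{LICS}, 2015.

\bibitem[BPT16]{BPT16}
M.~Boja\'nczyk, P.~Parys, and S.~Toru\'nczyk.
The MSO+U theory of $(\mathbb N,<)$ is undecidable.
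In \emph{STACS}, 2016.

\bibitem[CF13]{CF13}
K.~Chatterjee and N.~Fijalkow.
Infinite-state games with finitary conditions.
In \emph{CSL}, 2013.

\bibitem[CL10]{CL10}
T.~Colcombet and C.~L\"oding.
Regular cost functions over finite trees.
In \emph{LICS}, pages 70--79, 2010.

\bibitem[Col09]{Col09}
T.~Colcombet.
The theory of stabilisation monoids and regular cost functions.
In \emph{ICALP (2)}, pages 139--150, 2009.

\bibitem[HS12]{HS12}
S.~Hummel and M.~Skrzypczak.
The topological complexity of MSO+U and related automata models.
\emph{Fundamenta Informaticae}, 119(1):87--111, 2012.

\bibitem[HST10]{HST10}
S.~Hummel, M.~Skrzypczak, and S.~Toru\'nczyk.
On the topological complexity of MSO+U and related automata models.
In \emph{MFCS}, 2010.

\bibitem[Kec95]{Kec95}
A.~Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem[Kir05]{Kir05}
D.~Kirsten.
Distance desert automata and the star height problem.
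\emph{RAIRO Theoretical Informatics and Applications}, 39(3):455--509, 2005.

\bibitem[Leu91]{Leu91}
H.~Leung.
Limitedness theorem on finite automata with distance functions: an algebraic proof.
\emph{Theoretical Computer Science}, 81:137--145, 1991.

\bibitem[May03]{May03}
R.~Mayr.
Undecidable problems in unreliable computations.
\emph{Theoretical Computer Science}, 297:337--354, 2003.

\bibitem[Pin86]{Pin86}
J.-\'E. Pin.
\emph{Varieties of Formal Languages}.
Plenum, 1986.

\bibitem[Rog67]{Rog67}
H.~Rogers.
\emph{Theory of Recursive Functions and Effective Computability}.
McGraw-Hill, 1967.

\bibitem[Sim90]{Sim90}
I.~Simon.
Factorization forests of finite height.
\emph{Theoretical Computer Science}, 72:65--94, 1990.

\bibitem[Skr14]{Skr14}
M.~Skrzypczak.
Separation property for $\omega$B- and $\omega$S-regular languages.
\emph{Logical Methods in Computer Science}, 10(1:8):1--20, 2014.

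\end{thebibliography}

\end{document}
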